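# Charged-Pion Chiral Logarithms in the Hadronic Light-by-Light Contribution to Muon $g-2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the logarithmically enhanced terms in the hadronic light-by-light contribution to the muon anomalous magnetic moment at order $\alpha^3m_\mu^2/(4\pi F_\pi)^2$, without expanding in $1/N_C$. Previously only the $\pi^0$-exchange terms were known model-independently. Graphs with charged pions add a triple logarithm, whose coefficient contains no free constant. Their double logarithm is fixed by the low-energy constant $l_5$, and its coefficient is about 90% of that from $\pi^0$ exchange. The single logarithm involves the pion polarizability, a counterterm that we fix by a $V-A$ sum rule, and one convergent moment of the lowest-order integrand, which we leave unevaluated. This moment drops out when the dispersive pion box is subtracted. The new logarithms are cut off near 410 MeV, so they constrain the approach to the chiral limit rather than the physical value.

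---

The Fermilab experiment has measured the muon anomalous magnetic moment $a_\mu$ to 127 ppb [1]. The comparison with the Standard Model is now limited by hadronic effects. One of these, the light-by-light contribution $a_\mu^{LL}$, has been obtained numerically to about 10% from dispersion relations and lattice QCD [2]. Analytic statements that follow from QCD alone are much scarcer. They are useful because any model, and any extrapolation in the light masses, must respect them.

Chiral perturbation theory ($\chi$PT) provides such statements when $m\equiv m_\mu$ and $M\equiv m_\pi$ are small compared with the hadronic scale $\Lambda$, at fixed $r=M^2/m^2$. The lowest order, $a_{\rm l.o.}$, is the finite loop of pointlike charged pions [3]. At the next order, Knecht, Nyffeler, Perrottet and de Rafael found a double logarithm from $\pi^0$ exchange [4]. Ramsey-Musolf and Wise completed the accompanying single logarithm [5]. Both results hold at leading order in the number of colors $N_C$. Ref. [5] noted that charged-pion graphs of the same chiral order should contain further logarithms, and left them uncomputed.

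Parts of this problem have been studied since. Melnikov and Vainshtein [6] expanded the pion loop of the hidden local symmetry (HLS) model [7] analytically around $m=M$. That calculation includes neither the pion polarizability nor $\pi\pi$ rescattering. Engel, Patel and Ramsey-Musolf obtained the two-loop four-photon amplitude in $\chi$PT, expanded at small momenta [8]. The resulting contribution to $a_\mu$ diverges and has been estimated with cutoffs and models [9,10]. The pion box and $S$-wave rescattering have been evaluated dispersively [11]. To our knowledge, the charged-pion logarithms of QCD itself have not been derived.

In this Letter we derive them in two-flavor $\chi$PT. The result is Eq. (25). It comes from three- and four-loop graphs, but it can be obtained by hand because the symmetrized pion-loop integrand is a rational function at large photon virtualities. As in Ref. [5], the terms without a logarithm contain a magnetic-moment counterterm and remain undetermined.

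We begin with the hadronic amplitude. We work in Euclidean space, absorb $e$ into the photon field, and write $\phi=\pi^+$. In the sigma parametrization, the charged quartic part of the lowest-order Lagrangian is $\{[\partial(\phi^\dagger\phi)]^2+M^2(\phi^\dagger\phi)^2\}/2F_\pi^2$. Define

$$\Gamma_1={\rm Tr}\ln(-D^2+M^2),\qquad J_\mu=\delta\Gamma_1/\delta A_\mu,\qquad \Phi=\langle\phi^\dagger\phi\rangle .$$

The two-loop graphs follow by Wick contraction, using $\langle\phi^\dagger D_\mu\phi\rangle=(\partial_\mu\Phi+iJ_\mu)/2$ and $\langle|D\phi|^2\rangle=(\partial^2/2-M^2)\Phi$. Neutral tadpoles and the couplings $l_3,l_4$ of Ref. [12] only renormalize the pion mass and field. Including $l_5$ and $l_6$, the non-anomalous effective action is

$$\Gamma=\Gamma_1+\int d^4x\left\{\frac{(\partial\Phi)^2-J^2}{4F_\pi^2}-\frac{l_6}{F_\pi^2}J_\nu\partial_\mu F_{\mu\nu}+\frac{\xi}{2}F_{\mu\nu}F_{\mu\nu}\Phi\right\},\qquad \xi=\frac{\bar l_6-\bar l_5}{48\pi^2F_\pi^2}.\tag{1}$$

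The scale-independent constant $\xi$ measures the polarizability.

We need the vertex for three virtual photons $(q_i,\epsilon_i)$, with $\sum q_i=0$, in a constant field $\mathcal F$. We write it as $(i/4\pi^2)\,\mathcal F\cdot T$, treating $\mathcal F$ and $T$ as two-forms. Our notation is

$$s_i=q_i^2,\quad \Sigma=s_1+s_2+s_3,\quad \Pi=s_1s_2s_3,\quad f_i=q_i\wedge\epsilon_i,\quad \int_k=\int\frac{d^4k}{\pi^2}.$$

We also set $\sigma_1=(s_2+s_3-s_1)/2$, and cyclically. The quantity $g=s_1s_3-\sigma_2^2$ is symmetric in the three photons. The pion momenta obey $q_1=k_3-k_2$, with vertex factor $v_1=k_2+k_3$, and cyclically. Finally, $G_i=1/(k_i^2+M^2)$, $y_i=k_iG_i$ and $u_\pm=y_2-y_1\pm y_3$.

To first order in $\mathcal F$, the commutator of covariant momenta inserts $\frac i2F_{\mu\nu}\partial_\mu\otimes\partial_\nu$ on each ordered pair of factors around the loop. The pairs containing the third vertex sum to a total derivative. Hence $\Gamma_1$ gives

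$$\begin{aligned}T_0={}&\int_kG_1G_2G_3\,(v_3\cdot\epsilon_3)\Big[(v_1\cdot\epsilon_1)(v_2\cdot\epsilon_2)(y_2\wedge y_3+y_2\wedge y_1+y_3\wedge y_1)\\&+(v_2\cdot\epsilon_2)\,\epsilon_1\wedge u_-+(v_1\cdot\epsilon_1)\,\epsilon_2\wedge u_++\epsilon_1\wedge\epsilon_2\Big]-\sum_l(\epsilon_i\cdot\epsilon_j)\,f_l\,\beta(s_l).\end{aligned}\tag{2}$$

Here $i,j$ are the two labels other than $l$, and

$$\beta(s)=\int_0^1dx\,\frac{x(1-x)}{M^2+x(1-x)s}.$$

The rest of Eq. (1) gives

$$T_1=T_0\sum_l[F_V(s_l)-1]+\xi\sum_l\beta(s_l)\,(f_i\cdot f_j)\,f_l+\sum_l\left[\xi-\frac{s_l\beta(s_l)}{32\pi^2F_\pi^2}\right]\tau_{ij}\,f_l .\tag{3}$$

In this expression $\tau_{12}/8\pi^2$ is the two-photon part of $\Phi$, with

$$\tau_{12}=\int_kG_1G_2\left[G_3(v_1\cdot\epsilon_1)(v_2\cdot\epsilon_2)-\epsilon_1\cdot\epsilon_2\right]$$

in dimensional regularization. We call the three terms of Eq. (3) $V$, $A$ and $B$. The terms of Eq. (1) containing $J$ have combined into the one-loop pion form factor [12], which for $s\gg M^2$ is

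$$F_V(s)-1=-\frac{s}{96\pi^2F_\pi^2}\left[\bar l_6+\frac53-\ln\frac{s}{M^2}\right].\tag{4}$$

After attaching the muon line, averaging over the muon direction and symmetrizing in the photons, we write

$$a_\mu=-\frac{m^2}{24}\left(\frac\alpha\pi\right)^3\int_{q_1}\int_{q_3}W(s_1,s_2,s_3),\qquad W=W_0+W_V+W_A+W_B .\tag{5}$$

Power counting locates the logarithms. Purely hadronic subgraphs are already renormalized. At order $1/F_\pi^2$, a divergent subgraph containing the muon line must correspond to an operator of dimension at most six, counting factors of $m$.

If the subgraph contains all three photons, the operator is the magnetic moment or the product of the muon and pion vector currents. The latter does not contribute, because its pion loop is proportional to $\partial_\mu F_{\mu\nu}$.

If it contains two photons, the hadronic factor is even under charge conjugation. Apart from the $\pi^0$ operator of Refs. [4,5], the candidates are $\phi^\dagger\phi$ times $m\bar\mu\mu$, $\bar\mu\,\gamma\!\cdot\!\overleftrightarrow D\mu$ or $\partial_\nu(\bar\mu\gamma_\nu\mu)$. The muon equation of motion reduces these to the single operator $m\bar\mu\mu\,\phi^\dagger\phi$.

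Only two regions therefore matter: the *hard* region, where all $s_i\gg m^2,M^2$, and the *corners*, such as $s_1\simeq s_2\gg s_3,m^2,M^2$.

In a corner, the coefficient of $m\bar\mu\mu\,\phi^\dagger\phi$ is set by the forward Compton amplitude of a massless pion at zero momentum. We write this amplitude as $2t(s)(\delta_{\mu\nu}-q_\mu q_\nu/s)$, so that $t=1$ for a pointlike pion. At one loop $t^{(1)}-1=2(F_V-1)+\xi s$, since the $(\partial\Phi)^2$ term vanishes at zero momentum transfer. The constant $\bar l_6$ cancels:

$$t^{(1)}(s)=1-\frac{s}{48\pi^2F_\pi^2}\left[\lambda_0+\ln\frac{\Lambda^2}{s}\right],\qquad \lambda_0=\bar l_5+\frac53-\ln\frac{\Lambda^2}{M^2}=\frac53-192\pi^2l_5^r(\Lambda).\tag{6}$$

The matrix element of the operator is a graph of Barr–Zee type [13]. Its pion loop is proportional to $\beta(s_3)\,\mathcal F\cdot f_3$. Take the muon at rest in a magnetic field, and let $\vartheta$ be the angle between $q_3$ and the time axis. The spin structure gives $s_3\sin^2\vartheta$, and the two muon propagators sum to $2/(s_3+4m^2\cos^2\vartheta)$. Denoting four-dimensional angular averages by brackets, we have in the corner

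$$\langle W\rangle\to\frac{3\,t(s_1)\,S(s_3)}{s_1^3s_3^2},\qquad S(s)=s\beta(s)K(s),\tag{7}$$

$$K(s)=\frac43\left\langle\frac{s\sin^2\vartheta}{s+4m^2\cos^2\vartheta}\right\rangle=\frac{z(4-z)}3,\qquad s=\frac{m^2z^2}{1-z}.$$

We have normalized $S(\infty)=1$. The factor 3 is then fixed by the overlap with the hard region, Eq. (16) below.

All we need from $S$ is the scale $\mu_*$ defined by $\int_0^{s}S(s')\,ds'/s'\to\ln(s/\mu_*^2)$ at large $s$. For any $r$,

$$\ln\frac{\mu_*^2}{M^2}=2+\int_0^\infty ds\,\beta(s)[1-K(s)].\tag{8}$$

The Mellin transforms of the two factors are

$$\int_0^\infty ds\,s^{u-1}(1-K)=\frac{2m^{2u}\Gamma(1+2u)\Gamma(1-u)}{u\,\Gamma(3+u)},\qquad \int_0^\infty ds\,s^{-u}\beta=\frac{\pi M^{-2u}\,\Gamma(1+u)^2}{\sin(\pi u)\,\Gamma(2+2u)}.$$

Their product has double poles at the positive integers. Summing the residues gives, for $r\ge1$,

$$\ln\frac{\mu_*^2}{M^2}=2-\sum_{n=1}^\infty\frac{d}{dn}\,\frac{2r^{-n}}{(n+1)(n+2)(2n+1)}.\tag{9}$$

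We turn to the hard region. Identify vectors and forms with products of Dirac matrices. Since $T$ is transverse, the line of a muon with momentum $p$ can be written

$$i\,\bar u\,\frac{(f_1+2p\cdot\epsilon_1)\,\epsilon_2\,(f_3+2p\cdot\epsilon_3)}{(s_1-2p\cdot q_1)(s_3+2p\cdot q_3)}\,u .$$

We expand to first order in $p$. After averaging over the orientation of the $q_i$, the self-energy that survives between the spinors has the form $c\,p\wedge\mathcal F$. Comparison with the Pauli term $-ia_\mu\mathcal F/2m$ gives $a_\mu=-2m^2c$.

To extract $c$, contract with $p\wedge\mathcal F$ and sum over orthonormal bases for $p$ and $\mathcal F$, which yields $12c$. The expansion of the muon line consists of two halves related by $1\leftrightarrow3$. They contribute equally, and one of them gives $2i\mathcal B/s_1s_3$, with

$$\mathcal B=\iota_{\epsilon_1}(\epsilon_2\wedge f_3)+P\left[\iota_{P\epsilon_1}(\epsilon_2\wedge f_3)+P\epsilon_1\wedge\iota_{\epsilon_2}f_3\right].\tag{10}$$

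Here $\iota$ denotes contraction and $P$ projects orthogonally to $q_1$. The second term is $\iota_{q_1}/s_1$ applied to the three-form part of $f_1\epsilon_2f_3$. Including $i/4\pi^2$ from the vertex, $e^6/\Pi$ from the photons and $(16\pi^2)^{-2}$ from the measure, we find

$$W\doteq-\frac{s_2X}{\Pi^2},\qquad X=\sum_{\epsilon_1,\epsilon_2,\epsilon_3}\mathcal B\cdot T.\tag{11}$$

The symbol $\doteq$ means equality after averaging over permutations of the $s_i$.

For $T_0$ the polarization sums give

$$X_0=\sum_{a=1}^4N_a-6\sigma_1\beta(s_2)-6\left(s_3+\frac g{s_1}\right)\beta(s_3),\qquad N_a=\int_kG_1G_2G_3\,n_a .\tag{12}$$

With $f=2k_2\wedge k_1$ and $\mathcal G=\det(k_i\cdot k_j)$, the numerators are

$$\begin{aligned}n_1&=2\mathcal G\,G_1(G_2-G_3),&n_2&=-2f\cdot(v_1\wedge u_+),\\ n_3&=4\mathcal G\,G_1(G_2+G_3)\,v_2\cdot k_2/s_1,&n_4&=2f\cdot(v_2\wedge Pu_-).\end{aligned}$$

These integrals are finite at $M=0$, and we now take that limit. Define

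$$\{C,C_i\}=\int d^3x\,\frac{\delta(1-\sum x_j)\,\{1,x_i\}}{x_2x_3s_1+x_3x_1s_2+x_1x_2s_3},\qquad L_{ij}=\ln\frac{s_i}{s_j},$$

and $b_1=\sigma_3L_{12}+\sigma_2L_{13}$, and cyclically. The standard reduction of the one-loop triangle reads

$$2gC_i=s_i\sigma_iC+b_i,\qquad C_i=-s_i\,\partial C/\partial s_i .\tag{13}$$

A factor $\mathcal G$ multiplies an integral by $g$ and raises its dimension to six. Together with $2v_2\cdot k_2=k_1^2+2k_2^2+k_3^2-s_1-s_3$, this gives $N_1$ and $N_3$. Feynman parametrization gives

$$N_2=\left(8g\,\partial/\partial s_2+6\sigma_2\right)(C_2-C_3)+6(s_3+\sigma_1)C_1 .$$

For $N_4$ we write out $P$ and integrate by parts along $q_1$. With $R=-\frac12f\cdot(v_2\wedge q_1)$,

$$\begin{aligned}N_4&=-N_2\big|_{1\leftrightarrow2}+\frac4{s_1}\left[R_1-s_1R_2+g\left(C_1-\tfrac12C\right)\right],\\ R_1&=\int_kG_1G_2(G_2-G_3)R=gC_3-\tfrac12s_1s_3C+\tfrac12(s_3-3\sigma_2)L_{23}-\tfrac12s_1L_{12}+\sigma_2,\\ R_2&=\int_kG_1G_2^2G_3R=\left(\tfrac12s_2-\sigma_2\right)C-\tfrac12(L_{21}+L_{23})-1-gC_1/s_1 .\end{aligned}$$

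Using Eq. (13), the four integrals become

$$\begin{aligned}N_1&=2g\left(C_3/s_3-C_2/s_2\right),\\ N_2&=(3s_3-s_1-s_2)C+2(s_3/s_2)L_{13}+2L_{23}+4\sigma_1/s_2+4,\\ N_3&=\frac{2g}{s_1}\left[C+2C_1+\frac2{s_2}+\frac1{s_3}-(s_1+s_3)\left(\frac{C_2}{s_2}+\frac{C_3}{s_3}\right)\right],\\ N_4&=\frac{2g}{s_1}\left(2C_3-2C_1-C\right).\end{aligned}\tag{14}$$

Since $\beta=1/s$ at $M=0$, Eq. (12) is now

$$\begin{aligned}s_2X_0={}&\left[2s_2(s_3-s_1)+\frac{s_2s_3(s_2-s_3)}{s_1}\right]C+\frac{s_2b_3-s_3b_2}{s_1}\\&-2b_2+2(s_3L_{13}+s_2L_{23})-2\sigma_1-2s_2+\frac{4g}{s_1}\left(1-\frac{s_2}{s_3}\right).\end{aligned}\tag{15}$$

Each term on the first line is odd under a transposition. Moreover, $b_1+b_2+b_3=0$ and $s_3L_{13}+s_2L_{23}\doteq0$. All transcendental functions therefore cancel on symmetrization, leaving

$$W_0=\frac{\Sigma}{\Pi^2}+\frac{4g}{3\Pi^3}\Big(\sum_is_i^2-\sum_{i<j}s_is_j\Big).$$

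Using $\Sigma^2-4g=2\sum s_i^2$, and writing $\theta_{ij}$ for the angle between $q_i$ and $q_j$, we arrive at

$$\Sigma\,W_0=\sum_{i<j}\frac{2+\frac43\sin^2\theta_{ij}}{s_i^2s_j^2}.\tag{16}$$

As $\langle\sin^2\theta\rangle=3/4$, this supplies the normalization in Eq. (7).

The next step is to integrate over the shape of the momentum triangle. Let $Y$ be homogeneous of degree $-4$ in the $s_i$. Define $[\![Y]\!]$ as $\int_{q_1}Y$ at $s_3=1$, restricted to $\min s_i/\max s_i>e^{-\ell}$, dropping terms that vanish as $\ell\to\infty$. This is the coefficient of the logarithmic scale integral in $\int_{q_1}\int_{q_3}Y$, so it is invariant under relabeling the photons. By Eq. (7), restoring the masses in the corners amounts to setting $\ell=\ln(s/\mu_*^2)$, where $s$ is the large virtuality.

For the term $V$, introduce the lowest-order distribution in the virtuality of one photon,

$$D(s)=3s^3\int_{q_1}W_0\big|_{s_3=s},\qquad \int_{q_1}\int_{q_3}W_V=\int\frac{ds}{s^2}\,D(s)\,[F_V(s)-1].$$

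At large $s$, Eq. (16) gives $D\to[\![\Sigma W_0]\!]=18\ln(s/\mu_*^2)$. There is no additive constant, and the corrections fall as a power. The moment

$$k(r)=\frac1{144}\int_0^\infty\frac{ds}s\left[D(s)-18\,\theta(s-\mu_*^2)\ln\frac s{\mu_*^2}\right]\tag{17}$$

therefore converges. It is a quantity of scalar QED and involves no hadronic input. We must keep it because it multiplies $\bar l_6=\ln(\Lambda^2/M^2)+O(1)$.

The terms $A$ and $B$ have the form $T=\sum_l\omega_{ij}f_l$, with $\omega_{ij}$ bilinear and transverse in $\epsilon_i,\epsilon_j$. In Eq. (11), the terms $l=1,2,3$ contribute to $X$, respectively,

$$0,\qquad 2\sigma_1{\rm tr}\,\omega_{13}-2\omega_{13}(q_2,q_2),\qquad 2\left(s_3+\frac g{s_1}\right){\rm tr}\,\omega_{12}-\frac{2\sigma_3}{s_1}\omega_{12}(q_3,q_3).$$

After relabeling,

$$s_2X\doteq\left[s_3\Sigma+g\,\frac{s_1^2+s_2^2}{s_1s_2}\right]{\rm tr}\,\omega_{12}-\left[2s_3+\sigma_3\frac{s_1^2+s_2^2}{s_1s_2}\right]\omega_{12}(q_3,q_3).\tag{18}$$

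For $f_1\cdot f_2$ the two contractions are $-3\sigma_3$ and $-g$. For $\tau_{12}$ at $M=0$ they are

$${\rm tr}\,\tau_{12}=2+L_{31}+L_{32}-\tfrac12\Sigma C,\qquad \tau_{12}(q_3,q_3)=b_3-\sigma_1\sigma_2C .$$

Set $\xi'=\xi-1/(32\pi^2F_\pi^2)$. The identity $\frac12\Sigma g-\sigma_1\sigma_2\sigma_3=\Pi$ then leads to

$$\begin{aligned}s_2X_A/\xi&\doteq-\tfrac32s_2^2-3s_2s_3+2g-4g\sigma_3s_2^2/\Pi,\\ s_2X_B/\xi'&\doteq2s_2^2+4s_2s_3+4gs_2/s_1-6s_2^2s_3C+6s_2s_3L_{31}+2\sigma_2s_2^2L_{32}/s_1 .\end{aligned}\tag{19}$$

The required angular averages follow from Gegenbauer expansions, a technique used for the pion pole in Ref. [14]. For $s_3=1$ and $s_1=x<1$,

$$\left\langle\frac1{s_2}\right\rangle=1,\qquad\left\langle\frac{\sin^2\theta_{13}}{s_2}\right\rangle=\frac{3-x}4,\qquad\left\langle\frac{\sin^2\theta_{13}}{s_2^2}\right\rangle=\frac34,$$

$$\langle C\rangle=2-\ln x,\qquad\langle2\sigma_2L_{32}\rangle=x-\frac{x^2}3 .$$

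The values for $x>1$ follow from $1\leftrightarrow3$ and homogeneity. Integration with the measure $x\,dx$ gives the following table.

| $Y$ | $[\![Y/\Pi^2]\!]$ | Weight in $A$ | Weight in $B$ |
|---|---|---|---|
| $s_2^2$ | $2\ell$ | $-3/2$ | $2$ |
| $s_2s_3$ | $\ell+1$ | $-3$ | $4$ |
| $g$ | $3/2$ | $2$ | $0$ |
| $g\sigma_3s_2^2/\Pi$ | $3\ell/4$ | $-4$ | $0$ |
| $gs_2/s_1$ | $3\ell/4+3/8$ | $0$ | $4$ |
| $s_2^2s_3C$ | $\ell^2/2+2\ell+3$ | $0$ | $-6$ |
| $s_2s_3L_{31}$ | $\ell^2/2-1$ | $0$ | $6$ |
| $2\sigma_2s_2^2L_{32}/s_1$ | $\ell+1/2$ | $0$ | $1$ |

The weighted sums are $-9\ell$ and $-18$, so that

$$[\![W_A]\!]=9\xi\ell,\qquad[\![W_B]\!]=18\xi'.\tag{20}$$

We now cut off the large virtuality at $\Lambda^2$ and define $L=\ln(\Lambda/\mu_*)$. Up to terms without a logarithm, the three contributions add to

$$\int_{q_1}\int_{q_3}(W-W_0)=9\int_{\mu_*^2}^{\Lambda^2}\frac{ds}{s^2}\,[t^{(1)}(s)-1]\ln\frac s{\mu_*^2}+\left[36\,\xi'-\frac{3k(r)}{\pi^2F_\pi^2}\right]L .\tag{21}$$

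The shape of the cutoff away from the corners affects only the magnetic-moment counterterm.

It remains to include the counterterm for $m\bar\mu\mu\,\phi^\dagger\phi$. Equation (7) rests on an expansion in soft momenta and masses, so it also holds for $s_1\gtrsim\Lambda^2$ if $t$ is the exact QCD amplitude in the chiral limit. Matching therefore adds to Eq. (21) the term

$$18L\int_0^\infty\frac{ds}{s^2}\left\{t(s)-1-\theta(\Lambda^2-s)\,[t^{(1)}(s)-1]\right\}.\tag{22}$$

The function $t$ is given by the soft-pion theorem that underlies the sum rule for the $\pi^+$–$\pi^0$ mass difference [15]:

$$t(s)=1-\frac s{48\pi^2F_\pi^2}\int_0^\infty\frac{\rho(s')\,ds'}{s'+s}.\tag{23}$$

Here $\rho$ is the isovector $V-A$ spectral function in the chiral limit, without the pion pole, normalized to $\rho(0)=1$. Define its moments

$$\lambda_n=\int_0^\infty\frac{ds}s\left[\rho(s)-\theta(\Lambda^2-s)\right]\ln^n\frac s{\Lambda^2}.\tag{24}$$

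The small-$s$ limit of Eq. (23) identifies $\lambda_0$ with the constant in Eq. (6). To evaluate Eq. (22), introduce a lower limit $\eta\to0$ and use

$$\int_0^\infty\frac{ds}s\,\rho(s)\ln\left(1+\frac s\eta\right)\to\frac12\ln^2\frac{\Lambda^2}\eta+\lambda_0\ln\frac{\Lambda^2}\eta+\lambda_1+\frac{\pi^2}6 .$$

The subtraction removes the first two terms. The integral in Eq. (22) thus equals $-(\lambda_1+\pi^2/6)/(48\pi^2F_\pi^2)$.

Inserting Eqs. (21) and (22) into Eq. (5), we obtain

$$\boxed{\begin{aligned}a_\mu^{LL}&=a_{\rm l.o.}+\left(\frac\alpha\pi\right)^3\left(\frac{m}{4\pi F_\pi}\right)^2\left\{H_0+H_\pm+O(1)\right\},\\ H_\pm&=\frac{L^3}6+\frac{\lambda_0}4L^2+\left[\frac{\lambda_1}4-\frac{\bar l_6-\bar l_5}2+\frac34+\frac{\pi^2}{24}+2k(r)\right]L .\end{aligned}}\tag{25}$$

The remainder stays bounded as $m,M\to0$ at fixed $r$. The term $H_0$ is the $\pi^0$ contribution, which we take from Refs. [4,5]:

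$$H_0=\frac{N_C^2}3\left\{\ln^2\frac\Lambda m+\left[\frac12-\hat f(r)+\frac{\chi(\Lambda)}6\right]\ln\frac\Lambda m\right\},$$

$$\hat f(r)=\frac{r^2}6\ln r-\frac{2r+13}6+\frac{2+r}3\sqrt{r(4-r)}\,\arccos\frac{\sqrt r}2 .$$

Here $\chi$ is the $\pi^0\to\ell^+\ell^-$ coupling in the scheme of Ref. [5]. In these units $H_0$ is of order $N_C^2$. The constants $\lambda_0$, $\lambda_1$ and $\bar l_6-\bar l_5$ are of order $N_C$, and they give the complete first correction in $1/N_C$ to the logarithms. The other terms of $H_\pm$, including $k(r)$, are of order one.

The result can be checked in several ways. First, Eq. (24) implies $d\lambda_0/d\ln\Lambda=-2$ and $d\lambda_1/d\ln\Lambda=-2\lambda_0$. Hence $dH_\pm/d\ln\Lambda$ contains no logarithm, as it must. Second, the $\ell^2$ and $\ell$ terms cancel in the last column of the table, as required because $B$ has no corner singularity.

Third, for slowly varying fields $\Phi$ contains the term $-F_{\mu\nu}F_{\mu\nu}/(192\pi^2M^2)$. Equation (1) then reproduces the polarizability coefficient $16/3$ and the rescattering coefficient $1/18$ in Tables I and II of Ref. [8].

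The strongest test is the HLS pion loop. It has $\xi=0$, no rescattering, and $t=1-2s/(s+M_\rho^2)$. Equation (22) vanishes at $\Lambda=M_\rho$, and our formulas give the logarithms at order $1/M_\rho^2$ as

$$\left(\frac\alpha\pi\right)^3\frac{3m^2}{2M_\rho^2}\ln^2\frac{M_\rho}{\mu_*}.$$

Set $m=M(1+\delta)$ and $L_\rho=\ln(M_\rho/M)$, and expand Eq. (9) in $\delta$. The coefficient of $(\alpha/\pi)^3M^2/M_\rho^2$ is

$$\frac32(1+\delta)^2L_\rho^2+\left[\frac{13}4-\frac{2\pi^2}3-\delta\left(\frac12+\frac{2\pi^2}3\right)+\delta^2\left(\frac34-\frac{\pi^2}2\right)+\cdots\right]L_\rho .\tag{26}$$

This agrees with the three-loop calculation in Appendix II of Ref. [6]. It tests the corner function, the normalization, and the absence of a constant in $D(s)$. It does not test the finite number in $[\![W_B]\!]$, for which we know no independent calculation.

A simpler formula follows if we separate the dispersive pion box, $a^{\rm box}=-15.9(2)\times10^{-11}$ at the physical point [11]. Its integrand is $W_0\prod_iF_V(s_i)$ with the full form factor. Our analysis applies to it with $t$ replaced by $F_V^2$ and with $A$ and $B$ omitted. The box thus contains $a_{\rm l.o.}$, the triple logarithm and $k(r)$. Define a scale $\Lambda_P$ by the chiral-limit condition

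$$\int_0^\infty\frac{ds}{s^2}\left[t(s)-F_V^2(s)-\xi s\,\theta(\Lambda_P^2-s)\right]=0 .$$

Then

$$a_\mu^{LL}-a^{\rm box}=\left(\frac\alpha\pi\right)^3\left(\frac m{4\pi F_\pi}\right)^2\left\{H_0-\frac{\bar l_6-\bar l_5}4\ln^2\frac{\Lambda_P}{\mu_*}-\left[\frac{\bar l_6-\bar l_5}2-\frac34\right]\ln\frac{\Lambda_P}{\mu_*}+O(1)\right\}.\tag{27}$$

Any complete treatment of the two-pion contributions beyond the box must reproduce these logarithms. The polarizability enters with a negative sign, as was found in the models of Ref. [9].

We finally consider the size of the new terms. An $O(p^4)$ analysis of $\tau$ decays gives $\bar l_5=13.30\pm0.11$ [16]. At $\Lambda=1$ GeV this implies

$$\lambda_0/4=2.76\pm0.03,\tag{28}$$

to be compared with $N_C^2/3=3$ from $\pi^0$ exchange. The $O(p^6)$ value of $\bar l_5$ from the same analysis gives $2.5$. Terms that are formally suppressed by $1/N_C$ therefore nearly double the coefficient of the double logarithm.

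The logarithms themselves are not large at the physical masses. For $r=1.745$, Eq. (9) gives $\ln(\mu_*^2/M^2)=2.15$, so $\mu_*\simeq410$ MeV and $L\simeq0.9$ at $\Lambda=1$ GeV. The infrared scale of the charged-pion logarithms is close to $3m_\pi$. This is a model-independent reason for the poor convergence of the chiral expansion noted in Refs. [6,17].

The scale $\Lambda_P$ is probably low as well. As an illustration, take $F_V=M_\rho^2/(s+M_\rho^2)$ and $t=F_V\,M_A^2/(s+M_A^2)$ with $M_A^2=2M_\rho^2$. Then $\Lambda_P=\sqrt2\,e^{-1}M_\rho\simeq0.4$ GeV, and the charged-pion logarithms in Eq. (27) nearly vanish.

The non-logarithmic terms thus cannot be neglected, and Eq. (25) does not improve on the numerical determinations reviewed in Ref. [2]. It fixes the form of the chiral limit: at order $\alpha^3m_\mu^2/(4\pi F_\pi)^2$ the leading logarithm of $a_\mu^{LL}$ is cubic, and every logarithm is determined by quantities independent of $a_\mu$ itself.

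---

[1] D. P. Aguillard *et al.* (Muon $g-2$ Collaboration), arXiv:2606.17323.

[2] R. Aliberti *et al.*, Phys. Rep. **1143**, 1 (2025), arXiv:2505.21476.

[3] T. Kinoshita, B. Nižić and Y. Okamoto, Phys. Rev. D **31**, 2108 (1985).

[4] M. Knecht, A. Nyffeler, M. Perrottet and E. de Rafael, Phys. Rev. Lett. **88**, 071802 (2002).

[5] M. J. Ramsey-Musolf and M. B. Wise, Phys. Rev. Lett. **89**, 041601 (2002), hep-ph/0201297.

[6] K. Melnikov and A. Vainshtein, Phys. Rev. D **70**, 113006 (2004), hep-ph/0312226.

[7] M. Hayakawa, T. Kinoshita and A. I. Sanda, Phys. Rev. D **54**, 3137 (1996).

[8] K. T. Engel, H. H. Patel and M. J. Ramsey-Musolf, Phys. Rev. D **86**, 037502 (2012), arXiv:1201.0809.

[9] K. T. Engel and M. J. Ramsey-Musolf, Phys. Lett. B **738**, 123 (2014), arXiv:1309.2225.

[10] J. Bijnens and M. Zahiri Abyaneh, EPJ Web Conf. **37**, 01007 (2012); J. Bijnens and J. Relefors, JHEP **09**, 113 (2016).

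[11] G. Colangelo, M. Hoferichter, M. Procura and P. Stoffer, Phys. Rev. Lett. **118**, 232001 (2017); JHEP **04**, 161 (2017).

[12] J. Gasser and H. Leutwyler, Ann. Phys. **158**, 142 (1984).

[13] S. M. Barr and A. Zee, Phys. Rev. Lett. **65**, 21 (1990).

[14] M. Knecht and A. Nyffeler, Phys. Rev. D **65**, 073034 (2002).

[15] T. Das, G. S. Guralnik, V. S. Mathur, F. E. Low and J. E. Young, Phys. Rev. Lett. **18**, 759 (1967).

[16] M. González-Alonso, A. Pich and J. Prades, Phys. Rev. D **78**, 116012 (2008), arXiv:0810.0760.

[17] J. Prades, E. de Rafael and A. Vainshtein, arXiv:0901.0306.
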